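\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[nameinlink,noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pois}{\mathrm{Pois}}

\title{Linear Hashing Is Subadditive:\\ A Short Proof of the Poisson Load Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar recently proved that when a random $\F_2$-linear map hashes any $m$ keys into $n$ bins, the expected loads of the heaviest and lightest bins lie between the Chernoff thresholds of a Poisson variable of mean $m/n$. His theorem rests on an inequality for a logarithmic potential of the loads. We prove this inequality by a short induction on the set of keys: split the keys according to one coordinate, and average over the corresponding column of the matrix. The argument has two benefits.
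\begin{itemize}
\item \textbf{Fewer ingredients.} It needs no exposure of the kernel, no conditional squaring lemma, and no reduction to surjective maps.
\item \textbf{A stronger inequality.} It gives the binomial cumulant generating function in place of the Poisson one, and it applies unchanged to subset-sum hashing into any finite abelian group.
\end{itemize}
We derive Kumar's expectation and concentration theorems from it in full.
\end{abstract}

\section{Introduction}

Why should a random matrix balance loads as well as a random function? Hashing by a random matrix over $\F_2$ goes back to Carter and Wegman \cite{cw79}. Its analysis is hindered by the fact that every linear relation among the keys is inherited by their hash values. For $n$ keys and $n$ bins, Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{alon99} bounded the expected maximum load by $O(\log n\log\log n)$. Jaber, Kumar, and Zuckerman \cite{jkz25} reached the optimal order $\log n/\log\log n$, and Bshouty \cite{bshouty26} obtained the leading constant and the dominant second-order term. For many more keys than bins, Dhar and Dvir \cite{dhardvir} and Lund \cite{lund} proved two-sided bounds by way of Furstenberg sets.

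Kumar \cite{kumar26} then showed that sharp bounds in both regimes follow from a single inequality. The purpose of this paper is to give a simpler proof of that inequality, and hence of his load bounds.

\subsection{A Potential-Binomial Inequality}

Throughout, $u,\ell,m\ge1$ are integers, $n\coloneqq2^\ell$, and $\mu\coloneqq m/n$. The set $S\subseteq\F_2^u$ is an \emph{arbitrary} set of $m$ keys, and $h:\F_2^u\to\F_2^\ell$ is a uniformly random linear map. Bin $y$ has load $L_y(S,h)\coloneqq|S\cap h^{-1}(y)|$. For $\lambda\in\R$, let
\[
Z_\lambda(S,h)\coloneqq\frac1n\sum_{y\in\F_2^\ell}e^{\lambda L_y(S,h)},
\qquad
\phi_\lambda(S,h)\coloneqq\log Z_\lambda(S,h)-\lambda\mu .
\]
The second quantity is Kumar's potential.

\begin{theorem}\label{thm:potential}
For every $\lambda\in\R$,
\[
\E_h[\log Z_\lambda(S,h)]\le m\log\left(1+\frac{e^\lambda-1}{n}\right).
\]
\end{theorem}

The right side is the cumulant generating function of a $\mathrm{Binomial}(m,1/n)$ variable, which is the load of one bin under fully random hashing. Since $\log(1+x)\le x$, it is at most $\mu(e^\lambda-1)$. Subtracting $\lambda\mu$ gives Kumar's inequality \cite[Theorem 7]{kumar26}:
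\begin{equation}\label{eq:poisson}
\E_h[\phi_\lambda(S,h)]\le\mu(e^\lambda-\lambda-1).
\end{equation}

\subsection{Results}

We recover the following theorems of Kumar at full strength.

\subsubsection{Expected Loads}

Write $L_r^+(S,h)$ for the mean load of the $r$ fullest bins and $L_r^-(S,h)$ for that of the $r$ emptiest. Let $T_r^\pm(m,n)$ be the levels at which the Chernoff bounds for the two tails of $\pois(\mu)$ reach $r/n$; see \eqref{eq:thresholds} for the exact definition. The main theorem is as follows.

\begin{theorem}[{\cite[Theorem 1]{kumar26}}]\label{thm:main}
For every integer $1\le r\le n$,
\[
T_r^-(m,n)\le\E[L_r^-(S,h)]\le\E[L_r^+(S,h)]\le T_r^+(m,n).
\]
\end{theorem}

For $m=n$ and $r=1$, the upper bound is within an additive constant of fully random hashing.

\begin{theorem}[{\cite[Theorem 2]{kumar26}}]\label{thm:additive}
Let $R(n)$ be the expected maximum load of $n$ independent uniform balls in $n$ bins. There are $c_\ell\in[0,1)$, tending to $0$ along a subsequence, such that whenever $m=n$,
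\[
\E[L_1^+(S,h)]\le R(n)+\tfrac12+c_\ell+o_\ell(1).
\]
\end{theorem}

\subsubsection{Concentration Bounds}

Inequality \eqref{eq:poisson} also controls all sets of bins of a given size simultaneously. The next statement is \cite[Theorems 6 and 10]{kumar26}, with the constant $3$ in place of $5$.

\begin{theorem}\label{thm:mixing}
Let $\eps,\rho\in(0,1)$ with $\rho n\in\Z$, and suppose $m\ge n\log(1/\rho)$. With probability at least $1-\eps$, every set $B$ of $\rho n$ bins satisfies
\[
\left|\Pr_{x\sim S}[h(x)\in B]-\rho\right|\le3\rho\sqrt{\frac{n\log(1/\rho)}{\eps m}}.
\]
\end{theorem}

For $\rho=1/n$, the conclusion is that every load is within $3\sqrt{\mu\log(n)/\eps}$ of $\mu$.

\subsection{Proof Technique}

The analyses in \cite{jkz25,bshouty26,kumar26} \emph{merge bins}, following potential arguments for random linear codes \cite{ghsz,liwoo}. Kumar's is the simplest of these, and it has three stages. First, he takes $h$ to be surjective and reveals a basis of its kernel. A lemma adapted from \cite{jkz25} shows that each new basis vector at most squares the exponential potential in expectation; this requires a separate comparison for the vectors already in the span. Second, he takes logarithms, iterates $u-\ell$ times, and estimates the starting potential. Third, he passes from surjective maps to all maps by enlarging the domain, bounding the probability of full rank, and sending the dimension to infinity.

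We instead \emph{split keys}. Choose a coordinate $i$, and divide $S$ into $S_0$ and $S_1$ according to its value. The $i$th column of $h$ leaves the image of $S_0$ alone and translates the image of $S_1$ by a uniform vector. Averaging over that column therefore turns $Z_\lambda(S,h)$ into exactly $Z_\lambda(S_0,h)Z_\lambda(S_1,h)$. These two factors may be strongly correlated, since they share all the other columns. After taking logarithms, however, they are added, and their correlation plays no role. So the expected log-potential is subadditive under the split, and we can keep splitting until only single keys remain. The columns of a uniform matrix are independent from the outset, so kernels, ranks, and limits never arise.

Several ingredients come from earlier work. The logarithmic potential and its combination with Jensen's inequality are Kumar's. So is the route from \eqref{eq:poisson} to the loads, which \cref{sec:loads,sec:apps} reproduce in shortened form. Factoring an exponential potential by means of a uniform shift appears in the proof of the squaring lemma of \cite{jkz25}, where the shift is a kernel vector and both factors involve the whole key set. Grouping keys so that a fresh random value shifts one group rigidly is central to P\v{a}tra\c{s}cu and Thorup's analysis of simple tabulation \cite[Section 2]{pt12}, whose bounds depend on the number of characters in a key. Our contribution is the observation that such a split makes the expected log-potential subadditive, so that it can be repeated to any depth without loss.

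\section{Preliminaries}

Logarithms are natural, and $x\sim A$ denotes a uniform element of $A$. We write $h(x)=\sum_{j:x_j=1}a_j$, where the columns $a_1,\dots,a_u$ are independent and uniform in $\F_2^\ell$.

\paragraph{Load Statistics}
For a nonempty set $B$ of bins, let $L_B(S,h)\coloneqq\E_{y\sim B}[L_y(S,h)]$. Thus $L_r^+(S,h)$ and $L_r^-(S,h)$ are the maximum and minimum of $L_B(S,h)$ over sets of size $r$.

\paragraph{Poisson Thresholds}
For real $m>0$ and $\mu=m/n$, let $D(t,\mu)\coloneqq t\log(t/\mu)-t+\mu$, with $D(0,\mu)\coloneqq\mu$. This is a continuous convex function of $t\ge0$ with derivative $\log(t/\mu)$. It falls from $\mu$ to $0$ on $[0,\mu]$ and then rises to infinity. We may therefore define the thresholds by
\begin{equation}\label{eq:thresholds}
\big[T_r^-(m,n),\,T_r^+(m,n)\big]\coloneqq\{t\ge0: D(t,\mu)\le\log(n/r)\}.
\end{equation}
Each nonzero endpoint solves $D(t,\mu)=\log(n/r)$, and $T_r^-(m,n)=0$ exactly when $\mu\le\log(n/r)$. Hence these are the thresholds of \cite[Definition 1]{kumar26}.

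\section{The Potential Function Bound}

\begin{proof}[Proof of \cref{thm:potential}]
Fix $\lambda$, write $Z=Z_\lambda$, and induct on $m$. If $m=1$, one bin has load $1$ and the rest are empty, so $Z(S,h)=1+(e^\lambda-1)/n$ for every $h$.

If $m\ge2$, choose a coordinate $i$ on which two keys of $S$ differ. Then both sets $S_b\coloneqq\{x\in S:x_i=b\}$, $b\in\{0,1\}$, are nonempty and smaller than $S$. Let $g$ be the map $h$ with its column $a_i$ replaced by zero. Then $g$ is independent of $a_i$, and we have $h=g$ on $S_0$ and $h=g+a_i$ on $S_1$. Therefore
\[
L_y(S,h)=L_y(S_0,g)+L_{y-a_i}(S_1,g).
\]
When $y$ and $a_i$ are independent and uniform, so are $y$ and $y-a_i$. Hence, for each fixed $g$,
\begin{equation}\label{eq:split}
\E_{a_i}[Z(S,h)]
=\E_{y,a_i}\left[e^{\lambda L_y(S_0,g)}\,e^{\lambda L_{y-a_i}(S_1,g)}\right]
=Z(S_0,g)\,Z(S_1,g).
\end{equation}
A translation only permutes the bins, so $Z(S_b,g)=Z(S_b,h)$ for both $b$. By Jensen's inequality and \eqref{eq:split},
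\[
\E_h[\log Z(S,h)]\le\E_g\big[\log\E_{a_i}[Z(S,h)]\big]
=\E_h[\log Z(S_0,h)]+\E_h[\log Z(S_1,h)].
\]
Since $|S_0|+|S_1|=m$, the induction hypothesis for $S_0$ and $S_1$ completes the proof.
\end{proof}

\begin{remark}
The proof uses only that the keys are distinct binary strings and that the $a_j$ are independent uniform elements of an abelian group of order $n$. So \cref{thm:potential}, and with it \cref{thm:main,thm:mixing,thm:tail}, holds for the subset-sum hash $x\mapsto\sum_{j:x_j=1}a_j$ into any such group, for example $\Z/n\Z$ with $n$ arbitrary. It does not cover $\F_q$-linear maps on arbitrary subsets of $\F_q^u$ for $q>2$. There a coordinate can split $S$ into three or more parts, whose shifted bins are only pairwise independent.
\end{remark}

\section{From the Potential to the Loads}\label{sec:loads}

\subsection{Extracting the Load Averages}

For every $h$, every $\lambda\in\R$, and every set $B$ of $r$ bins, convexity of the exponential gives
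\[
Z_\lambda(S,h)\ge\frac rn\,\E_{y\sim B}\big[e^{\lambda L_y(S,h)}\big]\ge\frac rn\,e^{\lambda L_B(S,h)}.
\]
Taking logarithms, we obtain
\begin{equation}\label{eq:extract}
\lambda\,(L_B(S,h)-\mu)\le\phi_\lambda(S,h)+\log(n/r).
\end{equation}
This holds pointwise, so $B$ may depend on $h$. In particular, it applies to $L_r^+$ and $L_r^-$. The case $r=n$ shows that $\phi_\lambda\ge0$.

\subsection{Choosing $\lambda$}

\begin{proof}[Proof of \cref{thm:main}]
Let $t$ be either $\E[L_r^+(S,h)]$ or $\E[L_r^-(S,h)]$. Taking expectations in \eqref{eq:extract} and applying \eqref{eq:poisson}, we get
\[
\lambda t-\mu(e^\lambda-1)\le\log(n/r)\qquad\text{for all }\lambda\in\R.
\]
Set $\lambda=\log(t/\mu)$ if $t>0$, and let $\lambda\to-\infty$ if $t=0$. In both cases we obtain $D(t,\mu)\le\log(n/r)$, so $t$ lies in the interval \eqref{eq:thresholds}. The middle inequality of the theorem holds because $L_r^-\le L_r^+$.
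\end{proof}

This completes the proof of the main theorem. Applying Markov's inequality to the potential gives the accompanying tail bounds.

\begin{theorem}[{\cite[Theorem 9]{kumar26}}]\label{thm:tail}
Let $1\le r\le n$, $\eps\in(0,1)$, and $\nu\coloneqq\mu/\eps$. Each of the following holds with probability at least $1-\eps$:
\[
L_r^+(S,h)-\mu\le T_r^+(m/\eps,n)-\nu,
\qquad\quad
L_r^-(S,h)-\mu\ge T_r^-(m/\eps,n)-\nu.
\]
\end{theorem}

\begin{proof}
Fix a sign $\star$ and put $t=T_r^\star(m/\eps,n)$. If $r=n$, both sides vanish. If $t=0$, then $\star$ is the minus sign, and the claim follows from $L_r^-\ge0$ and $\mu\le\nu$. Otherwise $D(t,\nu)=\log(n/r)>0$, and $\lambda\coloneqq\log(t/\nu)$ is nonzero with sign $\star$. By \eqref{eq:poisson} and Markov's inequality, $\phi_\lambda\le\nu(e^\lambda-\lambda-1)$ with probability at least $1-\eps$. On this event, \eqref{eq:extract} gives
\[
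\lambda\,(L_r^\star(S,h)-\mu)\le\nu(e^\lambda-\lambda-1)+D(t,\nu)=\lambda(t-\nu).
\]
Dividing by $\lambda$ proves the claim.
\end{proof}

\section{Applications}\label{sec:apps}

For completeness, we derive the two remaining statements from the introduction.

\subsection{The Maximum Load up to an Additive Constant}

Here we need a lower bound for fully random hashing. As in \cite{kumar26}, we use the Poisson comparison \cite[Corollary 5.11]{mitzupfal}: if an event is determined by the loads and its probability is monotone in the number of balls, then its probability for $m$ independent uniform balls in $n$ bins is at most twice its probability for independent $\pois(m/n)$ loads. We also use the Stirling bound $s!\le e\sqrt s\,(s/e)^s$ for integers $s\ge1$.

\begin{proof}[Proof of \cref{thm:additive}]
Let $t=t_\ell\coloneqq T_1^+(n,n)$. Then $D(t,1)=\log n$, so $t_\ell>1$ and $t_\ell$ increases to infinity. Put
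\[
\eta\coloneqq(\log t)^{-1/2},\qquad d_\ell\coloneqq t-\tfrac12-\eta,\qquad s\coloneqq\lfloor d_\ell\rfloor,\qquad c_\ell\coloneqq d_\ell-s .
\]
Take $\ell$ large enough that $s\ge1$. Convexity gives $D(t,1)-D(s,1)\ge(t-s)\log s$, so
\[
n\Pr[\pois(1)\ge s]\ge\frac{n}{e\,s!}\ge\frac{e^{D(t,1)-D(s,1)}}{e\sqrt s}\ge\frac{s^{t-s-1/2}}{e}\ge\frac{s^\eta}{e}.
\]
By the Poisson comparison, the fully random maximum load is below $s$ with probability at most $2\exp(-s^\eta/e)$. This is $o(1/s)$, because $s^\eta=e^{(1+o(1))\sqrt{\log s}}=\omega(\log s)$. Hence $R(n)\ge s-o(1)$, and \cref{thm:main} gives
\[
\E[L_1^+(S,h)]\le t=s+\tfrac12+c_\ell+\eta\le R(n)+\tfrac12+c_\ell+o(1).
\]

Convexity also gives $\log2=D(t_{\ell+1},1)-D(t_\ell,1)\ge(t_{\ell+1}-t_\ell)\log t_\ell$. Thus $d_{\ell+1}-d_\ell\to0$, while $d_\ell\to\infty$. If $\ell_j$ is the first index at which $d_\ell$ is at least the integer $j$, then $\ell_j\to\infty$ and $d_{\ell_j}-j\to0$. So $c_{\ell_j}\to0$.
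\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of \cref{thm:mixing}]
Put $K\coloneqq\log(1/\rho)$ and $\lambda\coloneqq\sqrt{\eps K/\mu}\in(0,1)$. By \eqref{eq:poisson} and the bound $e^x-x-1\le x^2$ for $|x|\le1$,
\[
\E[\phi_\lambda+\phi_{-\lambda}]\le2\mu\lambda^2=2\eps K.
\]
Both potentials are nonnegative, so with probability at least $1-\eps$ both are at most $2K$. On this event, applying \eqref{eq:extract} with $\lambda$ and with $-\lambda$ shows that every set $B$ of $\rho n$ bins satisfies
\[
|L_B(S,h)-\mu|\le 3K/\lambda=3\sqrt{\mu K/\eps}.
\]
Since $\Pr_{x\sim S}[h(x)\in B]=\rho L_B(S,h)/\mu$, multiplying by $\rho/\mu$ proves the theorem.
\end{proof}

\end{document}
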